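\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\by}{\bm{y}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bN}{\bm{N}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\IRS}{I^{\rm RS}_n}
\newcommand{\MSE}{{\rm MSE}}
\newcommand{\pl}{\mathsf{p}}

\title{Optimal error bounds and all-or-nothing transitions\\ in sparse spiked matrix estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

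\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a rank-one matrix in gaussian noise when the underlying vector has a vanishing fraction $\rho$ of non-zero components. We prove the replica-symmetric formula for the mutual information as an inequality with explicit constants, valid for every dimension $n$, every signal strength and every prior with a finite fourth moment. In the sparse regime its relative error is $O((n\rho)^{-1/2})$. The formula therefore holds whenever the expected number $n\rho$ of non-zero components diverges, and both this condition and the rate are optimal. We deduce the limiting minimum mean-square error for any square-integrable law of the non-zero components, and a necessary and sufficient condition for an all-or-nothing transition. For binary signals we show that the transition has a gaussian profile in a window of relative width $(n\rho)^{-1/2}$. Finally, for Bernoulli signals with $\rho=\Omega(n^{-\beta})$ and any $\beta<1/2$, we prove that Bayes-optimal approximate message passing has an all-or-nothing transition at signal strength $1/(e\rho^2)$. Barbier, Macris and Rush had conjectured such a transition for small $\beta$.
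\end{abstract}

\section{Introduction and setting}

Many high-dimensional estimation problems are solvable only because the unknown signal has few non-zero components. For a signal drawn from a known product prior, statistical mechanics makes two exact predictions. The mutual information is given by a scalar variational problem, the replica-symmetric formula. The error of approximate message passing (AMP) is given by a scalar recursion, the state evolution. For rank-one matrix estimation both are theorems when the prior does not depend on the dimension. If the fraction of non-zero components tends to zero, however, the predicted quantities vanish too, and the usual error terms overwhelm them.

Barbier, Macris and Rush \cite{BMR} showed that both predictions survive when this fraction decays slowly enough. Here we find exactly how far the first prediction extends and how accurate it is, and we extend the second to polynomial sparsity.

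{\bf Setting:} The signal $\bX\in\R^n$, $n\ge2$, has i.i.d.\ components with law $P$ and second moment $\rho=\E X^2>0$. The data are
\begin{equation}\label{model}
W_{ij}=W_{ji}=\sqrt{\frac{\lambda}{n}}\,X_iX_j+Z_{ij},\qquad 1\le i<j\le n,
\end{equation}
where $\lambda>0$ and the $Z_{ij}$ are independent standard gaussians. A \emph{sparse prior} is one of the form
\begin{equation}\label{sparse}
P=(1-\rho)\delta_0+\rho\,p_X,\qquad V\sim p_X,\quad \E V^2=1,\quad \PP(V=0)=0,
\end{equation}
with $p_X$ fixed and $\rho=\rho_n\to0$. The Bernoulli prior has $V=1$ and the Bernoulli-Rademacher prior has $V$ uniform on $\{\pm1\}$. We write
\[
k=n\rho,\qquad L=|\ln\rho|,
\]
and $Z$ denotes a standard gaussian independent of everything else. We are interested in the mutual information and the normalized minimum mean-square error (MMSE),
\[
I_n(\lambda)=I(\bX;\bW),\qquad M_n(\lambda)=\rho^{-2}\,\E\big(X_1X_2-\E[X_1X_2\,|\,\bW]\big)^2\in[0,1].
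\]
The function $I_n$ is concave, and the I-MMSE relation \cite{GSV} reads
\begin{equation}\label{immse}
I_n'(\lambda)=\tfrac14(n-1)\rho^2M_n(\lambda).
\end{equation}

{\bf Background and related work:} For a fixed prior, the replica-symmetric formula (see \cite{LKZ}) was proved in \cite{KXZ,BDM,LM}. For a fixed bounded prior and fixed $\lambda$, El Alaoui and Krzakala \cite{EK} bounded the error in $I_n$ by $O(\sqrt n\ln n)$, and El Alaoui, Krzakala and Jordan \cite{EKJ} obtained constant-order corrections away from the transition points.

All-or-nothing transitions, in which the MMSE drops from its largest possible value to zero, were first found in sparse regression \cite{GZ,RXZ}. For the model \eqref{model}, the main theorem of \cite{BMR} establishes the replica-symmetric formula for bounded $V$ and $\rho=\Omega(n^{-\beta})$ with $\beta<1/6$. Its relative error is $O((\ln n)^{1/3}n^{-(1-6\beta)/7})$, and it yields the MMSE for $\beta<1/13$. Niles-Weed and Zadik \cite{NZ} then proved the all-or-nothing transition at every sub-linear sparsity, also for tensors, for Bernoulli and Bernoulli-Rademacher signals with a fixed support size. Their second moment argument gives the leading order of the mutual information for these two priors. It gives no error rate and does not treat unequal amplitudes. The classification of the transitions for general $p_X$ was left open in \cite{BMR}. Related results are the expansions of \cite{LKZ}, in which $\rho\to0$ after $n\to\infty$, and the staircase MMSE curves of sparse generalized linear models \cite{LBM}.

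On the algorithmic side, \cite{BMR} controls Bayes-optimal AMP for $o(\ln n/\ln\ln n)$ iterations when $\rho=\Omega((\ln n)^{-\alpha})$. It locates the threshold constant numerically and conjectures that the transition persists for $\rho=\Omega(n^{-\beta})$ with $\beta$ small. The constant $1/e$ is known in closely related settings. Deshpande and Montanari \cite{DM} and Hajek, Wu and Xu \cite{HWX} achieve recovery above it by a bounded number of polynomial message passing steps followed by a clean-up stage. Sohn and Wein \cite{SW} show that low-degree polynomials fail below it. Li and Wei \cite{LW} give a non-asymptotic theory of AMP and apply it to sparse signals with an informative initialization. These works do not establish the transition for the Bayes-optimal iteration itself.

{\bf Our contributions:} We treat the two scales of $\lambda$ on which transitions occur.
\begin{itemize}
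\item {\bf Statistical regime.} Here
\begin{equation}\label{regime}
\lambda=4\gamma L/\rho\ \text{ with }\gamma>0\text{ fixed},\qquad \rho\to0,\qquad k\to\infty .
\end{equation}
Theorem~\ref{thm:main} gives the replica-symmetric formula throughout \eqref{regime}. For $\rho=\Omega(n^{-\beta})$ it allows every $\beta<1$, with relative error $O(n^{-(1-\beta)/2})$. Theorem~\ref{thm:limit} classifies the transitions. Theorem~\ref{thm:window} describes the critical window for binary signals and shows that the error rate cannot be improved.
\item {\bf Algorithmic regime.} Here
\begin{equation}\label{ampregime}
\lambda=w/\rho^2\ \text{ with }w>0\text{ fixed},\qquad \rho\to0,\qquad \rho=\Omega(n^{-\beta}),\quad 0<\beta<1/2 .
\end{equation}
Theorem~\ref{thm:amp} proves the conjecture of \cite{BMR} for the Bernoulli prior, with threshold exactly $w=1/e$.
\end{itemize}
The proofs are in the appendices.

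\section{Statistical phase transition}

The replica-symmetric prediction for $I_n$ is
\[
\IRS(\lambda)=n\min_{q\in[0,\rho]}i^{\rm pot}(q),\qquad
i^{\rm pot}(q)=\frac\lambda4(q-\rho)^2+I(X;\sqrt{\lambda q}\,X+Z),\qquad X\sim P.
\]
Our main result assumes no relation between $n$, $\lambda$ and $P$.

\begin{thm}[Non-asymptotic replica-symmetric formula]\label{thm:main}
For every $n\ge2$, every $\lambda>0$ and every prior $P$ with $\rho=\E X^2>0$ and $m_4=\E X^4<\infty$,
\begin{equation}\label{main}
-\frac{\lambda m_4}{4}\ \le\ \IRS(\lambda)-I_n(\lambda)\ \le\ \lambda\rho\sqrt{n\,m_4}+4\rho\sqrt{\lambda n}\,.
\end{equation}
In particular, for a sparse prior with $\E V^4<\infty$ and $\lambda=4\gamma L/\rho$,
\begin{equation}\label{mainsparse}
\frac{1}{\rho|\ln\rho|}\Big|\frac1nI(\bX;\bW)-\min_{q\in[0,\rho]}i^{\rm pot}(q)\Big|
\ \le\ \frac{4\gamma\sqrt{\E V^4}+8\sqrt{\gamma/|\ln\rho|}}{\sqrt{n\rho}}\,.
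\end{equation}
\end{thm}

For a fixed prior, \eqref{main} gives an error $O(\sqrt n)$ at every $\lambda$, including transition points. This removes the logarithm and the boundedness assumption from the bound of \cite{EK}.

The left inequality is the interpolation bound of \cite{KXZ}. For the right one we sort configurations by their overlap with the signal, as in \cite{EK}. That work bounds each overlap slice separately and combines the slices by concentration of measure. We instead assign to each overlap a time along a single Brownian motion, and bound all slices by one gaussian comparison, of the kind used in \cite{Kahane,Guerra,ASS}. No concentration estimate for the matrix model is then needed. What remains is the fluctuation of $n$ independent scalar channels, which a martingale inequality controls.

We next solve the variational problem in the sparse limit. Let
\[
\ell(a)=\max\big\{\E[V^2\chi]:\ 0\le\chi\le1,\ \E\chi=a\big\},\qquad a\in[0,1],
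\]
where $\chi$ ranges over functions of $V$. Thus $\ell(a)$ is the share of the signal energy carried by the largest fraction $a$ of the non-zero components. We call the transition \emph{all-or-nothing} if, for some $\gamma_c\in(0,\infty)$, we have $M_n\to1$ for $\gamma<\gamma_c$ and $M_n\to0$ for $\gamma>\gamma_c$.

\begin{thm}[Classification of the transitions]\label{thm:limit}
Consider any sparse prior \eqref{sparse}, with no assumption on higher moments, in the regime \eqref{regime}. Then
\begin{equation}\label{limit}
\frac{I_n(\lambda)}{kL}\ \longrightarrow\ \cI(\gamma)=\min_{a\in[0,1]}\big\{a+\gamma\,(1-\ell(a)^2)\big\}.
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] For all but countably many $\gamma$, $M_n\to1-\ell(a_\gamma)^2$, where $a_\gamma$ is a minimizer in \eqref{limit}.
\item[(ii)] Let $\gamma_0=\inf_{0<a\le1}a/\ell(a)^2$. Then $M_n\to1$ if $\gamma<\gamma_0$, and $\limsup M_n<1$ if $\gamma>\gamma_0$.
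\item[(iii)] The transition is all-or-nothing if and only if $\ell(a)\le\sqrt a$ for all $a\in[0,1]$. In that case $\gamma_c=1$.
\end{enumerate}
\end{thm}

If $|V|=1$ then $\ell(a)=a$, and we recover the known transition. Equal amplitudes are not necessary, however, and neither is a discrete prior. If $V^2$ is uniform on $[\frac12,\frac32]$, then $\ell(a)=(3a-a^2)/2\le\sqrt a$, so the transition is all-or-nothing. For gaussian $V$ the criterion fails, and partial recovery starts at $\gamma_0\approx0.47$.

For binary signals we can also describe the inside of the jump.

\begin{thm}[Critical window]\label{thm:window}
Let $|V|=1$, $\rho\to0$ and $k\to\infty$. For large $n$ there is exactly one $\lambda_c\in[3L/\rho,8L/\rho]$ at which $i^{\rm pot}$ has a global minimizer on each side of $\rho/2$, and $\lambda_c=(1+o(1))4L/\rho$. For fixed $x\in\R$ and $\lambda=\lambda_c(1+x/\sqrt k)$,
\[
M_n(\lambda)\longrightarrow\PP(Z>x),\qquad
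\frac{\IRS(\lambda)-I_n(\lambda)}{\sqrt k\,L}\longrightarrow\E(Z-|x|)_+\,.
\]
\end{thm}

The gaussian variable in this statement is the fluctuation of the support size.

{\bf Remark 1: optimality of theorem~\ref{thm:main}.} At $\lambda=\lambda_c$ the left side of \eqref{mainsparse} equals $(1+o(1))/\sqrt{2\pi n\rho}$, so the rate is sharp up to a constant factor. The condition $k\to\infty$ cannot be removed either. For the Bernoulli prior with $\gamma=1$ and $k\to k_0\in(0,\infty)$, the left side of \eqref{mainsparse} stays bounded away from zero (appendix~\ref{app:limit}).

\section{AMP algorithmic phase transition}

In this section $P={\rm Ber}(\rho)$. The model \eqref{model} leaves the diagonal of $\bW$ unspecified. We fill it with independent $\mathcal N(0,2)$ variables, so that the noise matrix belongs to the gaussian orthogonal ensemble (GOE), as in \cite[appendix K]{BMR}.

Put $\eta=\sqrt{\lambda/n}$. The algorithm starts from the prior mean $\hat\bx^0=\rho\bm1$, sets $\by^1=\eta\bW\hat\bx^0$, and for $t\ge1$ iterates
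\begin{equation}\label{amp}
\hat\bx^t=f_t(\by^t),\qquad
\by^{t+1}=\eta\bW\hat\bx^t-\eta^2\Big(\sum_{i=1}^nf_t'(y_i^t)\Big)\hat\bx^{t-1}.
\end{equation}
The denoiser acts componentwise and is the posterior mean
\[
f_t(y)=\E[X\,|\,s_tX+\sqrt{s_t}Z=y]=\frac{\rho}{\rho+(1-\rho)e^{s_t/2-y}}.
\]
The state evolution is
\begin{equation}\label{se}
s_1=\lambda\rho^2,\qquad
s_{t+1}=\lambda\,\E\big[f_t(s_tX+\sqrt{s_t}Z)^2\big]=\lambda\,\E\big[Xf_t(s_tX+\sqrt{s_t}Z)\big].
\end{equation}
This is the algorithm of \cite{BMR}, written in the variables $\by^t=\sqrt\lambda\,\bx^t$ and $s_t=\lambda\tau_t$. Its normalized error is
\[
\MSE_t=k^{-2}\big\|\hat\bx^t(\hat\bx^t)^\intercal-\bX\bX^\intercal\big\|_{\rm F}^2 .
\]
We write $\ln^*x$ for the number of times the logarithm must be applied to $x$ to reach a value at most one.

\begin{thm}[All-or-nothing transition for AMP]\label{thm:amp}
In the regime \eqref{ampregime} the following limits hold in probability.
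\begin{enumerate}
\item[(i)] If $w\le1/e$, there is $c=c(\beta)>0$ such that $\max_{1\le t\le c\ln n}|\MSE_t-1|\to0$.
\item[(ii)] If $w>1/e$, state evolution is valid uniformly over all iterations:
\[
\sup_{t\ge1}\Big|\MSE_t-1+\Big(\frac{s_{t+1}}{\lambda\rho}\Big)^2\Big|\to0 .
\]
The time $t_*=\min\{t:s_t\ge L^2\}$ equals $\ln^*(1/\rho)+O(1)$, and
\[
\max_{1\le t\le t_*-2}|\MSE_t-1|\to0,\qquad \sup_{t\ge t_*}\MSE_t\to0 .
\]
\end{enumerate}
\end{thm}

{\bf Remark 2: statistical-to-algorithmic gap.} By theorems~\ref{thm:limit} and~\ref{thm:amp}, the ratio of the two thresholds is asymptotic to $1/(4e\rho L)$ for every $\beta<1/2$. The exponent $1/2$ is a natural boundary. If $\rho=n^{-\beta}$ with $1/2<\beta<1$, then $\eta$ grows polynomially, and thresholding the entries of $\bW$ recovers $\bX$ for any $w>0$.

{\bf Remark 3: method.} We use gaussian conditioning \cite{Bolt,BM}, in the form of the decomposition of the iterates due to Li and Wei \cite{LW}. The bounds of \cite{BMR} lose a power of $\lambda$ at each iteration through the Lipschitz constant of the denoiser. We avoid this loss by using that the derivatives of $f_t$ are bounded by $f_t$ itself. From time $t_*$ on, a separate argument shows that the iterates never leave a neighbourhood of $\bX$.

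{\bf Remark 4: scope.} Part (i) makes no claim beyond $c\ln n$ iterations. We do not treat AMP for centered priors, which requires a different initialization.

\appendix

\section{Information theoretic analysis: proof of theorem~\ref{thm:main}}\label{app:main}

Set
\[
\cE=\lambda n\rho^2,\qquad \delta=\sqrt{m_4/(n\rho^2)}.
\]
Then \eqref{main} reads $-\cE\delta^2/4\le\IRS-I_n\le\cE\delta+4\sqrt\cE$. Both $I_n$ and $\IRS$ lie in $[0,\cE/4]$, by \eqref{immse} and by the choice $q=0$ respectively. For a random vector we write $\|\bU\|_{L^2}=(\E\|\bU\|^2)^{1/2}$.

\subsection{Reduction to finite support}

We use a continuity estimate of the type proved in \cite{PW}.

\begin{lemma}[Continuity in the prior]\label{lem:cont}
Suppose $\E X^2=\E X'^2=\rho$ and $\E(X-X')^2=\epsilon^2\rho$. Replacing the law of $X$ by that of $X'$ changes each of $I_n$ and $\IRS$ by at most $2\cE\epsilon$.
\end{lemma}
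\begin{proof}
Let $\bU,\bU'$ be random vectors with the same finite $L^2$ norm, let $\bm\Delta=\bU'-\bU$, and let $\bZ$ be an independent standard gaussian vector. Let $p$ be the density of $\bU+\bZ$. The function $-\ln p$ has gradient $\by-\E[\bU\,|\,\bU+\bZ=\by]$ and Hessian at most the identity. With $h$ the differential entropy, non-negativity of relative entropy and Taylor's formula give
\[
h(\bU'+\bZ)\le-\E\ln p(\bU+\bZ+\bm\Delta)
\le h(\bU+\bZ)+\E\big[(\bU-\E[\bU|\bU+\bZ])\cdot\bm\Delta\big]+\tfrac12\|\bm\Delta\|_{L^2}^2,
\]
where we used $\E[\bZ\cdot\bm\Delta]=0$. The last two terms sum to at most $2\|\bU\|_{L^2}\|\bm\Delta\|_{L^2}$. By symmetry this bounds $|I(\bU;\bU+\bZ)-I(\bU';\bU'+\bZ)|$.

For $I_n$, take $\bU=\sqrt{\lambda/n}\,(X_iX_j)_{i<j}$, so that $\|\bU\|_{L^2}^2\le\cE/2$ and $\|\bm\Delta\|_{L^2}^2\le2\cE\epsilon^2$. For $\IRS$, take $\bU=\sqrt{\lambda q}\,X$ with $q\le\rho$ and multiply by $n$.
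\end{proof}

Any $X\in L^4$ is an $L^4$ limit of finitely valued variables with the same second moment. It therefore suffices to prove theorem~\ref{thm:main} when $P$ has finite support, which we assume for the rest of this appendix.

\subsection{The scalar and matrix free entropies}

Let $\bB$ be a standard Brownian motion in $\R^n$, independent of $\bX$. For $r\ge0$ define
\[
\bY^\pm(r)=r\bX\pm\bB(r),\qquad
\Lambda_r(\by)=\int dP^{\otimes n}(\bx)\,e^{\bx\cdot\by-r\|\bx\|^2/2}.
\]
Each $\bY^\pm(r)$ has density $\Lambda_r$ with respect to $\mathcal N(0,r{\rm I}_n)$. Put
\begin{gather*}
\psi(r)=\frac1n\E\ln\Lambda_r(\bY^+(r))=\frac{r\rho}2-I(X;\sqrt rX+Z),\\
\phi(r)=n\psi(r)-\frac{nr^2}{4\lambda},\qquad
D^\pm(r)=\ln\Lambda_r(\bY^\pm(r))-n\psi(r).
\end{gather*}
The pairs $(\bX,D^+)$ and $(\bX,D^-)$ have the same law. The substitution $r=\lambda q$ gives
\begin{equation}\label{RSphi}
\IRS=\frac\cE4-\max_{0\le r\le\lambda\rho}\phi(r).
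\end{equation}
Let $\hat\bX(r)=\E[\bX\,|\,\bY^+(r)]$. Its components are i.i.d.

\begin{lemma}[Fluctuations of the scalar channels]\label{lem:fluct}
We have $\psi'(r)=\frac12\E\hat X_1(r)^2$ and
\begin{equation}\label{innov}
D^+(r)=\mathcal M(r)+\frac12\int_0^r\big(\|\hat\bX(v)\|^2-\E\|\hat\bX(v)\|^2\big)\,dv,
\end{equation}
where $\mathcal M$ is a continuous martingale with $\E\mathcal M(r)^2\le n\rho r$. Consequently
\begin{equation}\label{supD}
\Big\|\sup_{r\le\lambda\rho}|D^\pm(r)|\Big\|_{L^2}\le2\sqrt\cE+\frac{\cE\delta}2 .
\end{equation}
\end{lemma}
\begin{proof}
The value $\bY^+(r)$ is a sufficient statistic for $\bX$ given the path up to time $r$. Hence the innovation process $\tilde\bB(r)=\bY^+(r)-\int_0^r\hat\bX(v)dv$ is a Brownian motion in the filtration of $\bY^+$. By It\^o's formula,
\[
d\ln\Lambda_r(\bY^+(r))=\hat\bX\cdot d\bY^+-\tfrac12\|\hat\bX\|^2dr=\hat\bX\cdot d\tilde\bB+\tfrac12\|\hat\bX\|^2dr .
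\]
This gives the formula for $\psi'$ and \eqref{innov}, with $\mathcal M=\int\hat\bX\cdot d\tilde\bB$. The bound on $\E\mathcal M(r)^2$ follows from $\E\hat X_1^2\le\rho$.

By Doob's inequality, $\mathcal M$ contributes at most $2\sqrt\cE$ to \eqref{supD}. Since ${\rm Var}\|\hat\bX(v)\|^2\le n\E\hat X_1(v)^4\le nm_4$, the integral contributes at most $\frac12\lambda\rho\sqrt{nm_4}=\cE\delta/2$.
\end{proof}

It is convenient to add the diagonal to the matrix data. Let $\tilde\bW=\sqrt{\lambda/(2n)}\,\bX\bX^\intercal+\tilde\bZ$, where $\tilde\bZ$ has $n^2$ independent standard gaussian entries. The off-diagonal part of $(\tilde\bW+\tilde\bW^\intercal)/\sqrt2$ is the model \eqref{model}. The relative entropy of $\tilde\bW$ with respect to pure noise is
\[
F=\E\ln\int dP^{\otimes n}(\bx)\,e^{\cH(\bx)},\qquad
\cH(\bx)=\sqrt{\frac\lambda{2n}}\,\bx\cdot\tilde\bZ\bx-\frac\lambda{4n}\|\bx\|^4+\frac\lambda{2n}(\bx\cdot\bX)^2 .
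\]
Data processing for mutual information gives $I_n\le I(\bX;\tilde\bW)=\frac\lambda{4n}\E\|\bX\|^4-F$. Data processing for relative entropy gives $\frac14\lambda(n-1)\rho^2-I_n\le F$. Since $\E\|\bX\|^4\le n^2\rho^2+nm_4$ and $\rho^2\le m_4$,
\begin{equation}\label{IF}
\Big|I_n-\Big(\frac\cE4-F\Big)\Big|\le\frac{\lambda m_4}4=\frac{\cE\delta^2}4 .
\end{equation}

\subsection{Upper bound on the mutual information: linear interpolation}

The first statement below is the bound of \cite{KXZ}. The second is a variant needed for theorem~\ref{thm:window}.

\begin{proposition}\label{prop:low}
We have $F\ge\phi(r)$ for every $r\ge0$. If $r(\bX)\ge0$ is a function of the signal taking at most two values, then
\[
F\ge\E\big[\phi(r(\bX))+D^+(r(\bX))\big]-\ln2 .
\]
\end{proposition}
\begin{proof}
Let $Q$ be any finitely supported prior on $\R^n$, and define $F^Q$ and $\Lambda^Q_r$ with $Q$ in place of $P^{\otimes n}$. Observe $\bX\sim Q$ through the matrix channel with parameter $t\lambda$ and through the scalar channels with parameter $(1-t)r$. Let $\varphi(t)$ be the relative entropy of these data with respect to pure noise, and $\langle-\rangle_t$ the posterior average. By the I-MMSE relation,
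\[
\varphi'(t)=\E\Big\langle\frac\lambda{4n}(\bx\cdot\bX)^2-\frac r2\,\bx\cdot\bX\Big\rangle_t\ge-\frac{nr^2}{4\lambda}.
\]
Integrating over $t\in[0,1]$ and then using non-negativity of relative entropy,
\[
F^Q+\frac{nr^2}{4\lambda}\ \ge\ \E_Q\ln\Lambda^Q_r(\bY^+(r))\ \ge\ \E_Q\ln\Lambda_r(\bY^+(r)).
\]
The choice $Q=P^{\otimes n}$ gives the first claim.

For the second, write $P^{\otimes n}=\sum_jp_jQ_j$, where $Q_j$ is the law of $\bX$ given $r(\bX)=r_j$. Since $P^{\otimes n}\ge p_jQ_j$ as measures, $F\ge\sum_jp_j(F^{Q_j}+\ln p_j)$. Apply the last display to each pair $(Q_j,r_j)$ and use $\sum_jp_j\ln p_j\ge-\ln2$.
\end{proof}

\subsection{Lower bound on the mutual information: Brownian comparison}

We need the logarithmic case of Kahane's inequality \cite{Kahane}.

\begin{lemma}[Gaussian comparison]\label{lem:kahane}
Let $\Gamma_0,\Gamma_1$ be centered gaussian fields on a finite set, with covariances satisfying $C_1(x,x')\ge C_0(x,x')$ for all $x,x'$. For any positive weights $\nu$,
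\[
\E\ln\sum_x\nu(x)e^{\Gamma_1(x)-C_1(x,x)/2}\le\E\ln\sum_x\nu(x)e^{\Gamma_0(x)-C_0(x,x)/2}.
\]
\end{lemma}
\begin{proof}
Take the fields independent and form the same expression for $\sqrt t\,\Gamma_1+\sqrt{1-t}\,\Gamma_0$. By gaussian integration by parts its $t$-derivative is $-\frac12\E\langle(C_1-C_0)(x,x')\rangle\le0$, where $x,x'$ are independent samples from the associated Gibbs measure.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:up}
We have
\[
F\le\E\max_{\pm}\max_{0\le r\le\lambda\rho}\big[\phi(r)+D^\pm(r)\big]+\frac{\cE\delta^2}2+\frac18+\ln(2\sqrt\cE+3).
\]
\end{proposition}
\begin{proof}
\emph{Step 1: linearizing the signal term.} Let $J=\lceil\sqrt\cE\rceil$ and $\mathcal R=\{j\lambda\rho/J:\ j\in\mathbb Z,\ |j|\le J\}$. Given $\bX$, let $s(\bx)$ be a point of $\mathcal R$ nearest to $\lambda\,\bx\cdot\bX/n$, and let $r(\bx)=|s(\bx)|$. Then
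\[
\frac\lambda{2n}(\bx\cdot\bX)^2=s(\bx)\,\bx\cdot\bX-\frac{n\,r(\bx)^2}{2\lambda}+\Delta(\bx),
\]
where
\[
\Delta(\bx)=\frac n{2\lambda}\Big(\frac{\lambda\,\bx\cdot\bX}n-s(\bx)\Big)^2
\le\frac18+\frac{\lambda n}2\Big(\frac{|\bx\cdot\bX|}n-\rho\Big)_+^2 .
\]
Let $\langle-\rangle$ be the posterior average given $\tilde\bW$. Under $\E\langle-\rangle$, both $\bx$ and $\bX$ have law $P^{\otimes n}$. Since $|\bx\cdot\bX|\le(\|\bx\|^2+\|\bX\|^2)/2$, convexity gives
\[
\E\langle\Delta\rangle\le\frac18+\frac{\lambda n}2{\rm Var}\Big(\frac{\|\bX\|^2}n\Big)\le\frac18+\frac{\cE\delta^2}2 .
\]
By Jensen's inequality $\ln\langle e^{-\Delta}\rangle\ge-\langle\Delta\rangle$. Therefore
\begin{equation}\label{step1}
F\le\tilde F+\frac18+\frac{\cE\delta^2}2,\qquad\text{where}\quad
\tilde F=\E\ln\int dP^{\otimes n}(\bx)\,e^{\cH(\bx)-\Delta(\bx)} .
\end{equation}

\emph{Step 2: comparison.} Condition on $\bX$, so that $s(\cdot)$ and $r(\cdot)$ are deterministic. Let $B_0$ be an independent real Brownian motion, and define
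\[
\Gamma_1(\bx)=\sqrt{\frac\lambda{2n}}\,\bx\cdot\tilde\bZ\bx+B_0\Big(\frac{n\,r(\bx)^2}{2\lambda}\Big),\qquad
\Gamma_0(\bx)=\bx\cdot\bB(r(\bx)).
\]
With $v=\min\{r(\bx),r(\bx')\}$, the difference of their covariances is
\[
(C_1-C_0)(\bx,\bx')=\frac\lambda{2n}(\bx\cdot\bx')^2+\frac{nv^2}{2\lambda}-v\,\bx\cdot\bx'
=\frac\lambda{2n}\Big(\bx\cdot\bx'-\frac{nv}\lambda\Big)^2\ge0 .
\]
Apply lemma~\ref{lem:kahane} with $\nu(\bx)=P^{\otimes n}(\bx)\exp\{s(\bx)\,\bx\cdot\bX-nr(\bx)^2/(4\lambda)\}$, and average over $\bX$. The left side becomes
\[
\E\ln\int dP^{\otimes n}(\bx)\exp\Big\{\cH(\bx)-\Delta(\bx)+B_0\Big(\frac{n\,r(\bx)^2}{2\lambda}\Big)\Big\}.
\]
This is at least $\tilde F$, because the logarithm of the integral is a convex function of the independent centered process $B_0$. On the right side, split the sum according to the value of $s(\bx)$ and then drop the constraint $s(\bx)=s$ in each term. This gives
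\begin{equation}\label{step2}
\tilde F\le\E\ln\sum_{s\in\mathcal R}e^{-ns^2/(4\lambda)}\,\Lambda_{|s|}\big(s\bX+\bB(|s|)\big).
\end{equation}

\emph{Step 3: negative overlaps.} For $s=r\ge0$ the summand in \eqref{step2} is $e^{\phi(r)+D^+(r)}$, and we set $\Theta_s=1$. For $s=-r<0$ it is $e^{\phi(r)+D^-(r)}\Theta_s$, where
\[
\Theta_s=\frac{\Lambda_r(-\bY^-(r))}{\Lambda_r(\bY^-(r))}.
\]
Since $\bY^-(r)$ has density $\Lambda_r$ with respect to the law of $\bB(r)$, we have $\E\Theta_s=\E\Lambda_r(-\bB(r))=1$. Hence
\[
\tilde F\le\E\max_\pm\max_{0\le r\le\lambda\rho}[\phi(r)+D^\pm(r)]+\E\ln\sum_{s\in\mathcal R}\Theta_s .
\]
By Jensen's inequality the last term is at most $\ln(2J+1)\le\ln(2\sqrt\cE+3)$. Combining this with \eqref{step1} completes the proof.
\end{proof}

\subsection{Conclusion}

The left inequality of \eqref{main} follows from \eqref{RSphi}, \eqref{IF} and proposition~\ref{prop:low}.

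For the right one, \eqref{supD} implies $\E\max_\pm\sup_{r\le\lambda\rho}|D^\pm(r)|\le\sqrt2\,(2\sqrt\cE+\cE\delta/2)$. By \eqref{RSphi}, \eqref{IF} and proposition~\ref{prop:up},
\[
\IRS-I_n\le\Big(\frac1{\sqrt2}+\frac{3\delta}4\Big)\cE\delta+2\sqrt{2\cE}+\frac18+\ln(2\sqrt\cE+3).
\]
As $\IRS-I_n\le\cE/4$, the claim is trivial unless $\delta\le1/4$ and $\sqrt\cE\ge16$. In that case the first bracket is less than one and $\frac18+\ln(2\sqrt\cE+3)\le\sqrt\cE$. The right side is then at most $\cE\delta+4\sqrt\cE$, which proves \eqref{main}.

The same case distinction shows $|\IRS-I_n|\le\cE\delta+4\sqrt\cE$. This is \eqref{mainsparse}, because there $\cE=4\gamma kL$ and $\delta^2=\E V^4/k$. \qed

\section{The sparse limit: proof of theorem~\ref{thm:limit}}\label{app:limit}

We first analyze the scalar channel, dropping the coordinate index.

\begin{lemma}[Sparse scalar channel]\label{lem:scalar}
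Let $p_X$ have finite support and let $\rho\to0$. Fix $c>0$ with $cv^2\ne2$ for every atom $v$ of $p_X$. Then
\begin{equation}\label{L2}
\E\big(\hat X(cL)-X\bm1\{cX^2>2\}\big)^2=o(\rho).
\end{equation}
Moreover $\psi(cL)/(\rho L)\to\E(cV^2/2-1)_+$, uniformly for $c$ in bounded subsets of $[0,\infty)$.
\end{lemma}
\begin{proof}
Condition on $X=v\ne0$. The posterior log-odds against $v$ of another non-zero atom $v'$ are $-c(v-v')^2L/2+O_{\PP}(\sqrt L)$. Those of $0$ are $(1-cv^2/2)L+O_{\PP}(\sqrt L)$. Hence $\hat X(cL)\to v\bm1\{cv^2>2\}$ in conditional probability.

Since $\hat X$ is bounded, the three quantities
\[
\E\hat X^2=\E[X\hat X],\qquad \E[\hat XX\bm1\{cX^2>2\}],\qquad \E[X^2\bm1\{cX^2>2\}]
\]
all equal $\rho\,\E[V^2\bm1\{cV^2>2\}]+o(\rho)$. Expanding the square gives \eqref{L2}. The last claim follows by integrating $\psi'=\frac12\E\hat X^2\le\rho/2$ and using dominated convergence.
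\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:limit}]
Suppose first that $p_X$ has finite support. By lemma~\ref{lem:scalar}, uniformly in $u\in[0,1]$,
\[
\frac{\phi(u\lambda\rho)}{kL}\longrightarrow\E(2\gamma uV^2-1)_+-\gamma u^2
=\max_{a\in[0,1]}\big\{2\gamma u\,\ell(a)-a-\gamma u^2\big\}.
\]
For fixed $a$, the maximum over $u$ is attained at $u=\ell(a)$ and equals $\gamma\ell(a)^2-a$. Thus \eqref{RSphi} gives $\IRS/(kL)\to\cI(\gamma)$, and \eqref{limit} follows from \eqref{mainsparse}.

For general $V$, choose a finitely valued, non-vanishing $V'$ with $\E V'^2=1$ and $\|V-V'\|_{L^2}\le\epsilon$. By lemma~\ref{lem:cont}, this replacement changes $I_n/(kL)$ by at most $8\gamma\epsilon$. It changes $\ell$ uniformly by at most $\E|V^2-V'^2|\le2\epsilon$. Letting $\epsilon\to0$ proves \eqref{limit}.

(i) By \eqref{immse}, the concave function $\gamma\mapsto I_n/(kL)$ has derivative $\frac{n-1}nM_n$. Hence $M_n\to\cI'(\gamma)$ wherever the concave limit $\cI$ is differentiable, which is outside a countable set. At such a point, the affine function in \eqref{limit} indexed by $a_\gamma$ is tangent to $\cI$. So $\cI'(\gamma)=1-\ell(a_\gamma)^2$.

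(ii) By \eqref{limit}, $\cI(\gamma)\le\gamma$, with equality exactly when $\gamma\le\gamma_0$. This gives $M_n\to1$ for $\gamma<\gamma_0$. For $\gamma>\gamma_0$, concavity gives $\limsup M_n\le\cI(\gamma)/\gamma<1$.

(iii) By the proof of (i), the transition is all-or-nothing exactly when $\cI(\gamma)=\min\{\gamma,\gamma_c\}$. The function $\ell$ is non-decreasing, and $\ell(a)<1$ for $a<1$ because $V\neq0$. So $\cI(\gamma)\to1$ as $\gamma\to\infty$. An all-or-nothing transition therefore has $\gamma_c=1$, and hence $\gamma_0\ge1$. Conversely, if $\gamma_0\ge1$, then $\cI(\gamma)=\gamma$ on $[0,1]$. Since $\cI$ is non-decreasing and at most one, $\cI(\gamma)=\min\{\gamma,1\}$. Finally, $\gamma_0\ge1$ means that $\ell(a)^2\le a$ for all $a$.
\end{proof}

\begin{proof}[Proof of the last claim of remark 1]
Take the Bernoulli prior with $\gamma=1$ and $k\to k_0\in(0,\infty)$, so that $L\sim\ln n$. The limit $\IRS/(kL)\to1$ used only $\rho\to0$ and remains valid. Let $K=\|\bX\|^2$, whose entropy $H(K)$ is bounded. Given $K$, the mutual information is at most the entropy of the signal, and at most half the energy sent through the channel. Thus
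\[
I_n\le H(K)+\E\min\Big\{K\ln n,\ \frac\lambda{4n}K(K-1)\Big\}.
\]
With $K_0$ a Poisson variable of mean $k_0$, this gives
\[
\limsup\frac{I_n}{kL}\le\frac1{k_0}\E\min\Big\{K_0,\frac{K_0(K_0-1)}{k_0}\Big\}<1 .
\]
The last inequality is strict because $\PP(K_0=1)>0$.
\end{proof}

\section{The critical window: proof of theorem~\ref{thm:window}}

Put $\sigma=\sqrt k\,L$ and $\zeta=(\|\bX\|^2-k)/\sqrt k$. Since $\|\bX\|^2$ is binomial, $\E\zeta^2\le1$ and $\zeta$ converges in law to $Z$.

\emph{Step 1: the two branches.} Write $\lambda=4\gamma L/\rho$ with $\gamma\in[3/4,2]$. By lemma~\ref{lem:scalar}, uniformly in such $\gamma$ and in $c\in[0,8]$,
\begin{equation}\label{shape}
\frac{\phi(cL)}{kL}\longrightarrow\Big(\frac c2-1\Big)_+-\frac{c^2}{16\gamma}.
\end{equation}
Let $\phi_0(\lambda)$ and $\phi_1(\lambda)$ be the maxima of $\phi$ over $[0,2L]$ and $[2L,8L]$, attained at $r_0$ and $r_1$. Since $\psi'\le\rho/2$, the function $\phi$ decreases beyond $\lambda\rho$, so $r_1\le\lambda\rho$. By \eqref{shape}, uniformly in $\gamma$ and in the choice of maximizers,
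\[
r_0=o(L),\qquad r_1=(4\gamma+o(1))L,\qquad \phi_0=o(kL),\qquad \phi_1=(\gamma-1+o(1))kL .
\]
Each $\phi_j$ is Lipschitz in $\lambda$, and by the envelope theorem $\lambda\phi_j'(\lambda)=nr_j^2/(4\lambda)$ almost everywhere. This is $o(kL)$ for $j=0$ and $(\gamma+o(1))kL$ for $j=1$. So $\phi_1-\phi_0$ is strictly increasing and has a unique zero $\lambda_c\sim4L/\rho$. This is the point described in the theorem.

From now on $\lambda=\lambda_c(1+x/\sqrt k)$. Integrating the derivatives gives
\begin{equation}\label{branches}
\phi_0(\lambda)=\phi_0(\lambda_c)+o(\sigma),\qquad \phi_1(\lambda)-\phi_0(\lambda)=(x+o(1))\sigma .
\end{equation}

\emph{Step 2: the fluctuations.} We claim that
\begin{equation}\label{Dapprox}
\E\sup_{r\le8L}\Big|D^\pm(r)-\sigma\zeta\Big(\frac r{2L}-1\Big)_+\Big|=o(\sigma).
\end{equation}
It suffices to treat $D^+$. The martingale in \eqref{innov} contributes $O(\sqrt{kL})=o(\sigma)$, by Doob's inequality. The subtracted term equals $\frac12\int_0^r(\|\bX\|^2-k)\bm1\{v>2L\}\,dv$. The remaining contribution is therefore at most
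\[
\frac L2\int_0^8\Big(n\,\E\big(\hat X(cL)^2-X^2\bm1\{c>2\}\big)^2\Big)^{1/2}dc .
\]
Since $|X|,|\hat X|\le1$, the integrand is at most $2\sqrt k$, and by \eqref{L2} it is $o(\sqrt k)$ for each $c\notin\{0,2\}$. Dominated convergence proves \eqref{Dapprox}.

\emph{Step 3: the free entropy.} Let $g(x)=\E(x+Z)_+$. We show that
\begin{equation}\label{Fwindow}
F=\phi_0+\sigma g(x)+o(\sigma).
\end{equation}
For the lower bound, apply proposition~\ref{prop:low} with $r(\bX)=r_1$ if $\zeta>-x$, and $r(\bX)=r_0$ otherwise. By \eqref{branches} and \eqref{Dapprox}, $F\ge\phi_0+\sigma\E(x+\zeta)_+-o(\sigma)$. Also $\E(x+\zeta)_+\to g(x)$.

For the upper bound, note that $\cE\delta^2=O(L)$ and $\ln\cE$ are both $o(\sigma)$. Proposition~\ref{prop:up} and \eqref{Dapprox} give
\[
F\le\E\max_{0\le r\le8L}\Big[\phi(r)+\sigma\zeta\Big(\frac r{2L}-1\Big)_+\Big]+o(\sigma).
\]
Fix $\epsilon\in(0,1)$ and bound the bracket in three ranges.
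\begin{itemize}
\item For $r\le2L$ it is at most $\phi_0$.
\item For $|r/(2L)-2|\le\epsilon$ it is at most $\phi_1+\sigma\zeta+\epsilon\sigma|\zeta|$.
\item For all other $r$ it is at most $\phi_0+\sigma(3|\zeta|-\epsilon^2\sqrt k/8)$ when $n$ is large. Indeed $\gamma\to1$, and at $\gamma=1$ the limit in \eqref{shape} equals $-(c-4)^2/16$ for $c\ge2$.
\end{itemize}
Since $\E(3|\zeta|-\epsilon^2\sqrt k/8)_+\to0$, we obtain $F\le\phi_0+\sigma(g(x)+\epsilon+o(1))$. This proves \eqref{Fwindow}.

\emph{Step 4: conclusion.} By \eqref{RSphi}, \eqref{IF}, \eqref{branches} and \eqref{Fwindow},
\[
(\IRS-I_n)/\sigma\longrightarrow g(x)-x_+=\E(Z-|x|)_+ .
\]
The same estimates show that the convex functions $x\mapsto(\cE/4-I_n-\phi_0(\lambda_c))/\sigma$ converge pointwise to the differentiable function $g$. Their derivatives therefore converge to $g'(x)=\PP(Z\le x)$. By \eqref{immse} these derivatives equal $\frac{\lambda_c\rho}{4L}(1-\frac{n-1}nM_n)$. Hence $M_n\to\PP(Z>x)$. \qed

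\section{AMP algorithmic phase transition: proof of theorem~\ref{thm:amp}}

Throughout this appendix $n$ is large, and $C$ denotes an absolute constant that may change from line to line. ``With high probability'' means with probability tending to one. Set $b=(1/2-\beta)/2$ and $\pl=(\ln n)^3$. In the regime \eqref{ampregime},
\[
\eta\le n^{-b},\qquad k\ge\sqrt n,\qquad L\le\ln n,\qquad \eta^2k=\lambda\rho=w/\rho .
\]
The data matrix is $\bW=\eta\bX\bX^\intercal-\eta\,{\rm diag}(\bX)+\bZ$, where $\bZ$ is a GOE matrix with off-diagonal variance one. Every denoiser $f=f_t$ satisfies $f'=f(1-f)$, and hence
\begin{equation}\label{self}
|f'|,\ |f''|,\ |f'''|\le f\le1 .
\end{equation}

\subsection{The state evolution}

\begin{lemma}\label{lem:se}
The sequence $(s_t)$ is non-decreasing and lies in $[w,\lambda\rho]$. If $w\le1/e$, then $s_t\le1$ for all $t$. If $w>1/e$, then $t_*=\ln^*(1/\rho)+O(1)$, and $s_{t+1}=(1-o(1))\lambda\rho$ uniformly in $t\ge t_*$.
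\end{lemma}
\begin{proof}
By \eqref{se}, $s_{t+1}=\Psi(s_t)$, where
\[
\Psi(s)=w\,\E\frac{R}{1-\rho+\rho R},\qquad R=e^{s/2+\sqrt sZ}.
\]
The function $\Psi$ is non-decreasing and at most $\lambda\rho$, because $\rho-\Psi(s)/\lambda$ is the MMSE of a scalar gaussian channel. Since $\Psi(0)=w=s_1$, the first claim follows. We have $\E R=e^s$ and $\E R^2=e^{3s}$, so the Cauchy-Schwarz and Jensen inequalities give
\[
\frac{we^s}{1+\rho e^{2s}}\le\Psi(s)\le we^s .
\]
If $w\le1/e$, the upper bound gives $s_t\le1$ by induction.

Now let $w>w'>1/e$. For $s\le L/4$ we have $\Psi(s)\ge w'e^s\ge s+1+\ln w'$, and $1+\ln w'>0$. So after a bounded number of steps $s_t$ is large enough that $w'e^{s_t}\ge2e^{s_t/2}$. From then on $s_{t+1}/2\ge e^{s_t/2}$ until $s_t$ exceeds $L/4$. The next term is at least $\Psi(L/4)\ge w'\rho^{-1/4}\ge L^2$. In the other direction, $s_{t+1}+A\le e^{s_t+A}$ for a suitable constant $A=A(w)$. Together these give $t_*=\ln^*(1/\rho)+O(1)$.

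Finally, for $s=L^2$ we have $\rho R\to\infty$ in probability. Thus $\Psi(L^2)=(1-o(1))\lambda\rho$, and the last claim follows by monotonicity.
\end{proof}

We now fix a horizon $T$ and a bound $\bar s$:
\[
(T,\bar s)=\begin{cases}(\lfloor c\ln n\rfloor,\ 1)&\text{if }w\le1/e,\\ (t_*-1,\ L^2)&\text{if }w>1/e.\end{cases}
\]
The constant $c\le1$ is chosen below. In both cases $T\le\ln n$, and $s_t\le\bar s\le(\ln n)^2$ for $t\le T$.

\subsection{Gaussian representation of the iterates}

The following is a version of the decomposition in \cite{LW}.

\begin{lemma}\label{lem:rep}
On an enlarged probability space there are matrices $\bU,\bG\in\R^{n\times(T+1)}$ and $\bN\in\R^{(T+1)\times(T+1)}$ such that
\[
\bZ\bU=\bG+\bU\bG^\intercal\bU+\bU\bN .
\]
Here $\bU$ has orthonormal columns whose span contains $\hat\bx^0,\dots,\hat\bx^T$, the entries of $\bG$ are i.i.d.\ standard gaussians independent of $\bX$, and $\E\|\bN\|_{\rm F}^2\le(T+1)^2$.
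\end{lemma}
\begin{proof}
Apply Gram-Schmidt to $\hat\bx^0,\dots,\hat\bx^T$ to obtain the columns $\bu_0,\dots,\bu_T$ of $\bU$. If $\hat\bx^j$ lies in the span of $\bu_0,\dots,\bu_{j-1}$, let $\bu_j$ be a unit vector orthogonal to these, chosen as a measurable function of them. Define the columns $\bg_j$ of $\bG$ by three requirements:
\begin{itemize}
\item $\bg_j$ and $\bZ\bu_j$ have the same projection on $\{\bu_0,\dots,\bu_j\}^\perp$;
\item $\bg_j\cdot\bu_j=\bu_j\cdot\bZ\bu_j/\sqrt2$;
\item the coordinates $\bg_j\cdot\bu_i$ for $i<j$ are fresh independent standard gaussians.
\end{itemize}
Let $\mathcal F_j=\sigma(\bX,\bg_0,\dots,\bg_{j-1})$. We claim that $\bu_0,\dots,\bu_j$ and $\bZ\bu_0,\dots,\bZ\bu_{j-1}$ are $\mathcal F_j$-measurable, and that given $\mathcal F_j$ the compression of $\bZ$ to $\{\bu_0,\dots,\bu_{j-1}\}^\perp$ is GOE.

This is clear for $j=0$. Suppose it holds for $j$. By orthogonal invariance, given $\mathcal F_j$, the vector $\bg_j$ is standard gaussian and independent of the compression of $\bZ$ to $\{\bu_0,\dots,\bu_j\}^\perp$, which is again GOE. Since $\bZ$ is symmetric, $\bZ\bu_j$ is $\mathcal F_{j+1}$-measurable. By \eqref{amp}, so are $\hat\bx^{j+1}$ and $\bu_{j+1}$. This proves the claim, and also that $\bG$ has the stated law.

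The columns of $\bZ\bU-\bG$ lie in the range of $\bU$. The identity therefore holds with the symmetric matrix $\bN=\bU^\intercal\bZ\bU-\bU^\intercal\bG-\bG^\intercal\bU$. Its entries are $N_{ij}=-\bg_j\cdot\bu_i$ for $i<j$ and $N_{jj}=(\sqrt2-2)\,\bg_j\cdot\bu_j$. Each is centered with variance at most one.
\end{proof}

Let $G_i\in\R^{T+1}$ be the $i$-th row of $\bG$. With high probability
\begin{equation}\label{basic}
\|\bN\|_{\rm F}\le(\ln n)^2,\qquad \max_i\|G_i\|\le\ln n,\qquad \big|\|\bX\|^2-k\big|\le\sqrt k\ln n .
\end{equation}
For $1\le t\le T+1$ define $\alpha_t$, $a_t$, $\bxi^t$ and $d_t$ by
\begin{gather*}
\alpha_t=\eta^2\,\bX\cdot\hat\bx^{t-1},\qquad a_t=\eta\,\bU^\intercal\hat\bx^{t-1},\qquad
\by^t=\alpha_t\bX+\bG a_t+\bxi^t,\\
d_t=|\alpha_t-s_t|+\big|\|a_t\|^2-s_t\big| .
\end{gather*}
Note that $\eta\hat\bx^{t-1}=\bU a_t$. Inserting lemma~\ref{lem:rep} into \eqref{amp} gives, for $1\le t\le T$,
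\begin{equation}\label{xi}
\bxi^{t+1}=\eta\,\bU\sum_{i=1}^n\big(G_if_t(y_i^t)-a_tf_t'(y_i^t)\big)+\big(\bU\bN-\eta\,{\rm diag}(\bX)\bU\big)a_{t+1}.
\end{equation}
On the event \eqref{basic} the second term has norm at most $2(\ln n)^2\|a_{t+1}\|$.

For $t=0$ the same formula holds with first term $\eta\rho\,\bU\bG^\intercal\bm1$, where $\eta\rho\,\bG^\intercal\bm1\sim\mathcal N(0,w{\rm I}_{T+1})$. Also $\|a_1\|^2=w$, $\alpha_1=w\|\bX\|^2/k$ and $\eta^2\ge w/k$. Hence, with high probability,
\begin{equation}\label{init}
\|\bxi^1\|\le\pl,\qquad d_1\le\eta\pl .
\end{equation}

\subsection{Finite sample state evolution}

The parameters $(\alpha_t,a_t)$ depend on $\bG$, so we need estimates that are uniform in them.

\begin{lemma}[Uniform concentration]\label{lem:unif}
With high probability the following holds for all $1\le t\le T$, all unit vectors $\theta\in\R^{T+1}$, and all $(\alpha,a)\in\R\times\R^{T+1}$ with $d:=|\alpha-s_t|+|\|a\|^2-s_t|\le1$. Write $f=f_t$, $\bar y_i=\alpha X_i+G_i\cdot a$, and
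\[
\chi_i=(\theta\cdot G_i)f(\bar y_i)-(\theta\cdot a)f'(\bar y_i),\qquad
\tilde\chi_i=(\theta\cdot G_i)f'(\bar y_i)-(\theta\cdot a)f''(\bar y_i).
\]
Then
\begin{gather}
\Big|\eta^2\sum_iX_if(\bar y_i)-s_{t+1}\Big|+\Big|\eta^2\sum_if(\bar y_i)^2-s_{t+1}\Big|\le s_{t+1}(14d+\eta\pl),\label{u1}\\
\eta\Big|\sum_i\chi_i\Big|\le\pl\sqrt{s_{t+1}},\qquad
\eta^2\sum_i\tilde\chi_i^2\le C\bar s\,s_{t+1}.\label{u2}
\end{gather}
\end{lemma}
\begin{proof}
\emph{Expectations.} Fix the parameters, and recall that $n\eta^2=\lambda$. By \eqref{self}, both $h=f$ and $h=f^2$ satisfy $|h'|\le2h$ and $|h''|\le4h$. Differentiating a gaussian average of $h$ in the variance gives half the average of $h''$. So the logarithms of $\lambda\E[X_1f(\bar y_1)]$ and $\lambda\E f(\bar y_1)^2$ are $2$-Lipschitz in $\alpha$ and in $\|a\|^2$. By \eqref{se} both quantities equal $s_{t+1}$ when $d=0$. In general they therefore differ from $s_{t+1}$ by at most $(e^{2d}-1)s_{t+1}\le7d\,s_{t+1}$.

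Gaussian integration by parts gives $\E\chi_1=0$ and
\[
\E[(\theta\cdot G_1)^2f(\bar y_1)^2]=\E f(\bar y_1)^2+(\theta\cdot a)^2\,\E(f^2)''(\bar y_1)\le(1+4\|a\|^2)\,\E f(\bar y_1)^2 .
\]
With \eqref{self} and $\|a\|^2\le2\bar s$, this shows that $\lambda\E\chi_1^2$ and $\lambda\E\tilde\chi_1^2$ are at most $C\bar s\,s_{t+1}$.

\emph{Deviations.} Multiply the $i$-th summand of each sum by $\bm1\{\|G_i\|\le\ln n\}$. On \eqref{basic} this changes none of the sums. It changes their expectations by $O(n^{-10})$, since $\PP(\|G_1\|>\ln n)\le e^{-(\ln n)^2/4}$.

By Bernstein's inequality, a sum of independent terms bounded by $A$, with total variance at most $S$, deviates from its mean by more than $C(\sqrt{Sz}+Az)$ with probability at most $2e^{-z}$. We take $z=(\ln n)^3$ and the following values.
\[
\begin{array}{l|l|l}
\text{sum}&A&S\\\hline
\text{each sum in \eqref{u1}}&\eta^2&8\eta^2s_{t+1}\\
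\eta\sum_i\chi_i&C\eta\ln n&C\bar s\,s_{t+1}\\
\eta^2\sum_i\tilde\chi_i^2&C\eta^2(\ln n)^2&C\eta^2(\ln n)^2\,\bar s\,s_{t+1}
\end{array}
\]
Since $s_{t+1}\ge w$, $1\le\bar s\le(\ln n)^2$ and $\eta\le n^{-b}$, the deviations are respectively $o(\eta\pl s_{t+1})$, $o(\pl\sqrt{s_{t+1}})$ and $o(\bar s\,s_{t+1})$.

For each $t$, the parameters $(\alpha,a,\theta)$ have an $n^{-3}$-net of cardinality $\exp(O((\ln n)^2))$. A union bound covers these nets for all $t\le T$. The truncated sums and their expectations are Lipschitz in the parameters, with constant $n(\ln n)^{O(1)}$. So the estimates extend from the nets to all parameters.
\end{proof}

\begin{proposition}\label{prop:track}
If $c=c(\beta)>0$ is small enough, then with high probability
\[
d_t\le Cn^{-b/2}(1+s_t)\quad\text{for }1\le t\le T+1,\qquad
\|\bxi^{T+1}\|^2\le Cn^b\,\bar s\,(1+s_{T+1}).
\]
\end{proposition}
\begin{proof}
Work on the events of \eqref{basic}, \eqref{init} and lemma~\ref{lem:unif}. Put
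\[
\omega_t=\pl+\|\bxi^t\|+d_t/\eta,
\]
so that $\omega_1\le3\pl$. Suppose that $t\le T$ and $\omega_t\le n^{b/2}$. Then $\eta\pl\,\omega_t\le1$, and in particular $d_t\le1$. We apply lemma~\ref{lem:unif} at $(\alpha,a)=(\alpha_t,a_t)$, for which $y_i^t=\bar y_i+\xi_i^t$.

We first bound $d_{t+1}$. Recall that $\alpha_{t+1}=\eta^2\sum_iX_if_t(y^t_i)$ and $\|a_{t+1}\|^2=\eta^2\sum_if_t(y^t_i)^2$. For $h=f_t$ or $h=f_t^2$, Taylor's formula and \eqref{self} give
\[
|h(y_i^t)-h(\bar y_i)|\le2f_t(\bar y_i)|\xi_i^t|+2(\xi_i^t)^2 .
\]
By \eqref{u1}, $\eta^2\sum_if_t(\bar y_i)^2\le16s_{t+1}$. Using Cauchy-Schwarz and \eqref{u1} again,
\begin{equation}\label{drec}
d_{t+1}\le s_{t+1}(14d_t+\eta\pl)+16\eta\sqrt{s_{t+1}}\,\|\bxi^t\|+4\eta^2\|\bxi^t\|^2\le C(1+s_{t+1})\,\eta\,\omega_t .
\end{equation}
In particular $\|a_{t+1}\|^2\le C(1+s_{t+1})$.

We next bound $\bxi^{t+1}$. We have $\|G_i\|+\|a_t\|\le3\ln n$. For any unit vector $\theta$, Taylor's formula therefore gives
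\[
\eta\,\theta\cdot\sum_i\big(G_if_t(y_i^t)-a_tf_t'(y_i^t)\big)
\le\eta\sum_i\chi_i+\eta\sum_i\tilde\chi_i\xi_i^t+\eta\pl\|\bxi^t\|^2 .
\]
By \eqref{u2} and $\eta\pl\|\bxi^t\|\le1$, the right side is at most $\pl\sqrt{s_{t+1}}+(\sqrt{C\bar s\,s_{t+1}}+1)\|\bxi^t\|$. Inserting this into \eqref{xi},
\begin{equation}\label{xirec}
\|\bxi^{t+1}\|\le C\sqrt{\bar s\,(1+s_{t+1})}\;\omega_t .
\end{equation}

If $t<T$ then $s_{t+1}\le\bar s$. In that case \eqref{drec} and \eqref{xirec} give $\omega_{t+1}\le C_0\bar s\,\omega_t$ for an absolute constant $C_0\ge e$. The induction thus continues up to $t=T$, provided that
\[
3\pl\,(C_0\bar s)^T\le n^{b/2}.
\]
For $w\le1/e$ this holds with $c=b/(3\ln C_0)$. For $w>1/e$ it holds because $T\le\ln^*n+O(1)$ and $\bar s\le(\ln n)^2$. Hence $\omega_t\le n^{b/2}$ for all $t\le T$, and the proposition follows from \eqref{init}, \eqref{drec} and \eqref{xirec}.
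\end{proof}

\subsection{The iterates stay close to the signal}

\begin{proposition}\label{prop:trap}
If $w>1/e$, then $\sup_{t\ge t_*}\|\hat\bx^t-\bX\|_1/k\to0$ in probability.
\end{proposition}
\begin{proof}
Let $m=\lceil k/\sqrt L\rceil$. Call a time $t\ge t_*$ \emph{good} if $|y_i^t/s_t-X_i|\le1/4$ for all but at most $2m$ indices $i$. At an index where this inequality holds, the formula for $f_t$ gives $|\hat x_i^t-X_i|\le e^{L-s_t/4}$. Since $s_t\ge L^2$, every good time satisfies
\begin{equation}\label{l1}
\|\hat\bx^t-\bX\|_1\le2m+ne^{L-L^2/4}=o(k).
\end{equation}
It remains to show that, with high probability, all $t\ge t_*$ are good.

We use two more events. Neither depends on $t$, and both have high probability.
\begin{enumerate}
\item[(a)] Every submatrix formed by $m$ rows of $\bG$ has operator norm at most $C\sqrt{mL}$. Indeed, each such norm exceeds $\sqrt m+\sqrt{T+1}+z$ with probability at most $e^{-z^2/2}$. Moreover $T+1\le m$, and there are at most $(en/m)^m\le e^{2mL}$ submatrices.
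\item[(b)] We have $\bm v\cdot\bZ\bx\le Ck\sqrt{mL}$ for all $\bm v\in\{0,\pm1\}^n$ with $m$ non-zero entries and all $\bx\in[0,1]^n$ with $\|\bx\|_1\le\lceil2k\rceil$. By linearity it suffices to consider the extreme points $\bx$, which lie in $\{0,1\}^n$. There are then at most $e^{CkL}$ pairs $(\bm v,\bx)$, and each gives a centered gaussian variable of variance at most $2m\lceil2k\rceil$.
\end{enumerate}

\emph{The time $t_*=T+1$ is good.} Write $s=s_{t_*}\ge L^2$. By proposition~\ref{prop:track}, $\alpha_{t_*}/s=1+o(1)$ and $\|a_{t_*}\|^2\le2s$. The number of indices with $|\xi_i^{t_*}|>s/10$ is at most $100\|\bxi^{t_*}\|^2/s^2\le Cn^b\le m$. If $m$ indices had $|G_i\cdot a_{t_*}|>s/10$, the corresponding submatrix of $\bG$ would have squared norm at least $ms/200\ge mL^2/200$. This contradicts (a). So, apart from at most $2m$ indices, $|y_i^{t_*}/s-X_i|\le1/5+o(1)$.

\emph{If $t$ is good, so is $t+1$.} Dividing \eqref{amp} by $\lambda\rho=\eta^2k$ gives
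\[
\frac{y_i^{t+1}}{\lambda\rho}=\frac{\bX\cdot\hat\bx^t}kX_i+\frac{(\bZ\hat\bx^t)_i}{\eta k}-\frac{X_i\hat x_i^t}k-\frac{\hat x_i^{t-1}}k\sum_j\hat x_j^t(1-\hat x_j^t).
\]
We have $\hat x_j^t(1-\hat x_j^t)\le|\hat x_j^t-X_j|$ and $\hat x_i^{t-1}\in[0,1]$. By \eqref{l1} and \eqref{basic}, the right side is therefore $X_i+(\bZ\hat\bx^t)_i/(\eta k)+o(1)$, with an error bound independent of $i$ and $t$. Also $\|\hat\bx^t\|_1\le2k$.

Suppose that $m$ indices had $|(\bZ\hat\bx^t)_i|>\eta k/10$. Then (b), applied to the vector of their signs, would give $m\eta k/10\le Ck\sqrt{mL}$. This means $m\le CL/\eta^2=CkL\rho/w$, which is false for large $n$ because $L^{3/2}\rho\to0$. So fewer than $m$ indices have this property. By lemma~\ref{lem:se}, $s_{t+1}=(1-o(1))\lambda\rho$ uniformly in $t\ge t_*$. Hence $t+1$ is good.
\end{proof}

\subsection{Conclusion}

Expanding the Frobenius norm and using $\eta^2k=\lambda\rho$, we have for $t\le T$
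\[
\MSE_t=\Big(\frac{\|\bX\|^2}k\Big)^2-2\Big(\frac{\alpha_{t+1}}{\lambda\rho}\Big)^2+\Big(\frac{\|a_{t+1}\|^2}{\lambda\rho}\Big)^2 .
\]
By \eqref{basic} and proposition~\ref{prop:track}, with high probability this equals $1-(s_{t+1}/(\lambda\rho))^2+o(1)$, uniformly in $t\le T$.

If $w\le1/e$, then $s_{t+1}\le1$ while $\lambda\rho\to\infty$. This proves (i).

If $w>1/e$, the same formula covers $t\le t_*-1$. For $t\le t_*-2$ we have $s_{t+1}<L^2=o(\lambda\rho)$, so $\MSE_t\to1$ uniformly in that range. For $t\ge t_*$, proposition~\ref{prop:trap} gives $\|\hat\bx^t-\bX\|^2\le\|\hat\bx^t-\bX\|_1=o(k)$, and hence $\MSE_t\to0$ uniformly. In that range $1-(s_{t+1}/(\lambda\rho))^2\to0$ uniformly as well, by lemma~\ref{lem:se}. This proves (ii). \qed

\end{document}
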